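# Waterfilling equilibria are PPAD-complete for three users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scutari, Palomar and Barbarossa proved that iterative waterfilling converges to the Nash equilibrium of the Gaussian interference game whenever a matrix of cross gains has spectral radius ρ < 1. We show that 1 is the exact threshold in ρ for efficient algorithms of any kind. For ρ ≤ 1, an equilibrium can be computed in polynomial time. For every fixed ε > 0, the problem is PPAD-complete on instances with ρ ≤ 1 + ε. Hardness holds with only three users, no spectral masks, and all cross gains below 4/5.

## 1. Introduction

### 1.1 The game

There are Q users and N tones. The data are rational: positive budgets $P\in\mathbb Q^Q$ and, for each tone $k$, a positive noise vector $\nu_k$ and a nonnegative $Q\times Q$ matrix $M_k$ with unit diagonal. The off-diagonal entries are the normalized *cross gains*.

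User $q$ chooses powers $p_{kq}\ge0$ with $\sum_kp_{kq}=P_q$ to maximize

$$\sum_k\log(1+p_{kq}/f_{kq}),\qquad f_{kq}=\nu_{kq}+\sum_{r\ne q}(M_k)_{qr}p_{kr}.$$

Up to scaling, this is the game of [1, 2] without spectral masks. The best response is the waterfilling allocation $\mathrm{WF}(p)_{kq}=\max(0,\mu_q-f_{kq})$, where the water level $\mu_q$ is set by the budget. So $p$ is a Nash equilibrium exactly when, for some $\mu\in\mathbb R^Q$,

$$p_k\ge0,\qquad \lambda_k:=\nu_k+M_kp_k-\mu\ge0,\qquad \langle p_k,\lambda_k\rangle=0,\qquad \sum_kp_k=P.\tag{1}$$

A feasible $p$ is a *δ-equilibrium* if $\|p-\mathrm{WF}(p)\|_\infty\le\delta$.

Let $H^{\max}$ have zero diagonal and off-diagonal entries $\max_k(M_k)_{qr}$, and let ρ be its spectral radius. In [2] the maximum may omit tones that are never used. This can only lower ρ, so our hardness results cover that version too.

### 1.2 Previous results

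Yu, Ginis and Cioffi [1] introduced iterative waterfilling for this game. Scutari, Palomar and Barbarossa proved linear convergence when ρ < 1 [2], and convergence under asynchronous updates [3]. Luo and Pang [4] proved convergence under a related condition and for symmetric gains. They also showed that Lemke's method solves (1) for arbitrary gains, but without a polynomial time bound.

Scutari, Facchinei, Pang and Palomar [5, §2.1] summarize the theory, point out the lack of algorithms for ρ > 1, and extend distributed methods to monotone games. To my knowledge, no hardness result was known for computing an equilibrium of this game, for any number of users. The NP-hardness of sum-rate maximization [6] concerns a different, cooperative problem.

Results for neighbouring models suggest that few users should be easy. Affine congestion games on parallel links are solvable in polynomial time, both with a fixed number of nonatomic classes [7] and with atomic splittable players [8]. Known PPAD-hardness results use general networks [9], many players [10], or mixed strategies over discrete allocations [11].

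### 1.3 New results

PPAD [12] is the class for which finding a Nash equilibrium of a general bimatrix game is complete [13].

**Theorem 1.**

(a) For every fixed ε > 0, computing an equilibrium is PPAD-complete for games with **three users** and ρ ≤ 1 + ε. This remains true when all cross gains are below 4/5 and all the matrices $M_k$ lie within ε of one fixed symmetric positive semidefinite matrix.

(b) If ρ ≤ 1, an exact equilibrium can be computed in polynomial time, for any numbers of users and tones.

Part (a) is the main result. Unless PPAD is solvable in polynomial time, no efficient algorithm, distributed or centralized, can raise the constant 1 in the condition of [2]. Part (b) is a short extension of known monotonicity arguments [4, 5].

The second theorem describes the role of accuracy.

**Theorem 2.**

(a) For every fixed rational ε ∈ (0,1], computing an (ε/20)-equilibrium is PPAD-complete for games with **two tones**, $M_1=M_2$, and ρ ≤ 1 + ε.

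(b) For fixed Q, a δ-equilibrium can be computed in time polynomial in the input length, 1/δ, and the largest budget or gain.

So the exponentially fine data used in Theorem 1(a) cannot be avoided. The exact two-user problem remains open.

### 1.4 Outline and conventions

Once the water levels are fixed, the tones decouple. A tone whose matrix has a slightly negative determinant can have three solutions at the same water levels, so it can store information. However, the budget constraints see only three linear functions of everything stored. We show that this suffices, in three steps:

- Section 2 turns End-of-Line into a counting identity for 0/1 linear systems.
- Section 3 turns that identity into three equations coupling many scalar switches.
- Section 4 realizes each switch as a tone.

Notation is local to each section. A *tiny* number is $2^{-\pi(L)}$, where $L$ is the encoding length of everything constructed so far and π is a sufficiently large polynomial. We make only a constant number of successive such choices. We use the following standard fact about linear programming [16].

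**Rounding fact.** If some real point satisfies a rational system of linear equations and weak inequalities up to a tiny error, then the system is feasible, and a solution can be found in polynomial time.

## 2. A counting problem

Let $n$ *bits* be partitioned into *cells*. Let $A$ be an integer matrix with one column $A_k$ per bit, whose rows include the indicator vector of every cell.

Work in the free abelian group on symbols $[v]$, where $v$ ranges over integer vectors. If $v$ has entry 1 in the row of cell $J$, define

$$R(v,J)=[v]-\sum_{k\in J}[v-A_k].$$

Every 0/1 solution of $Az=v$ has exactly one 1 in $J$. Hence $R(v,J)$ becomes zero when each $[u]$ is replaced by the number of 0/1 solutions of $Az=u$.

**Problem BALANCE.** We are given $A$, its cells, and a list of *terms* $t=(v_t,J_t,\epsilon_t)$ with $\epsilon_t=\pm1$. Let $W(v)$ be the coefficient of $[v]$ in

$$[0]+\sum_t\epsilon_tR(v_t,J_t).$$

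Find $z\in\{0,1\}^n$ with $W(Az)\ne0$.

A solution exists because $Az=0$ has exactly one 0/1 solution, and so $\sum_zW(Az)=1$.

**Proposition 3.** BALANCE is PPAD-hard.

*Proof.* We reduce from End-of-Line. Its input is two circuits succ, pred on $\{0,1\}^m$ with $\mathrm{pred}(0)=0\ne\mathrm{succ}(0)$. A solution is an $x$ with $\mathrm{pred}(\mathrm{succ}(x))\ne x$, or a $y\neq0$ with $\mathrm{succ}(\mathrm{pred}(y))\ne y$.

**Encoding.** Join the circuits in a ring, $y=\mathrm{succ}(x)$ and $x=\mathrm{pred}(y)$. The *variables* are the coordinates of $x,y$ and the internal gates. Each variable $g$ has a defining equation in at most two other variables. After inserting copy gates, $g$ occurs in at most two other defining equations.

Give $g$ two *tests*: $\mathrm{Def}_g$, that its defining equation holds, and $\mathrm{Zero}_g$, that $g=0$. A *system* assigns each test a mode: true, false or ignored. A *model* of the system is an assignment of the variables that agrees with every mode other than ignored.

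Create a cell $\{(g,0),(g,1)\}$ for each variable. For each test $c$, create a cell with bits $(c,a,o)$. Here $a$ assigns values to the variables of $c$, and the mode $o$ is either ignored or the truth value of $c$ at $a$. Besides the cell rows, $A$ has:

- for each variable $g$ of each test $c$, a *link row* $\sum_{a,o}a_gz_{(c,a,o)}-z_{(g,1)}$;
- for each test, a *mode row*, supported on its cell, with entries $1,-1,0$ for true, false and ignored.

Identify a system $\mathcal S$ with the vector that has 1 in the cell rows, 0 in the link rows, and its modes in the mode rows. The 0/1 solutions of $Az=\mathcal S$ correspond to the models of $\mathcal S$.

Call $v$ *good* if every 0/1 solution of $Az=v$ displays an End-of-Line solution in its $x$ cells or its $y$ cells. In particular, infeasible vectors are good. Write ≡ for congruence modulo good symbols and the relations $R(v,J)$. To *expand* a cell is to apply its relation. It suffices to derive $[0]\equiv0$ using polynomially many explicit relations. We use two rules, each costing $O(1)$ relations.

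**Splitting.** If $c$ is ignored in $\mathcal S$, then $[\mathcal S]\equiv[\mathcal S,\ c\text{ true}]+[\mathcal S,\ c\text{ false}]$.

To see this, expand the cell of $c$ in all three symbols. Removing a bit of the wrong mode leaves an infeasible vector. Otherwise the remaining vector depends only on $a$, and each $a$ occurs once on each side.

**Exchange.** Suppose $\mathcal S,\mathcal S'$ differ only on tests containing $g$. Suppose that in each system exactly one such test is not ignored, and that it is $\mathrm{Def}_g$ or $\mathrm{Zero}_g$. Then $[\mathcal S]\equiv[\mathcal S']$.

To see this, expand the cell of $g$ and the cells of the at most four tests containing $g$. The remaining vector is infeasible unless the removed bits have the right modes and agree on $g$. In that case it depends only on the values that the removed bits give, test by test, to the variables other than $g$. Each choice of these values occurs exactly once for either system, because the active test determines $g$.

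**The derivation.** Define three systems, with all unmentioned tests ignored. In $\mathcal E$ every Def test is true. In $\mathcal X$ every Def test except those of $x$ is true. In $\mathcal Y$ every Def test except those of $y$ is true.

Split $\mathcal X$ successively on $\mathrm{Def}_{x_1},\dots,\mathrm{Def}_{x_m}$. Every false branch is good, so $[\mathcal X]\equiv[\mathcal E]$.

Split $\mathcal Y$ and $\mathcal E$ successively on $\mathrm{Zero}_{y_1},\dots,\mathrm{Zero}_{y_m}$. This gives systems $\mathcal Y_0,\mathcal E_0$, in which $y=0$, and systems $\mathcal Y_i,\mathcal E_i$, in which the first nonzero coordinate of $y$ is $i$. For $i\ge1$, splitting on the Def tests of $y$ gives $[\mathcal Y_i]\equiv[\mathcal E_i]$. The system $\mathcal E_0$ has no model. Hence $[\mathcal Y]\equiv[\mathcal E]+[\mathcal Y_0]$.

Next, apply exchanges to $\mathcal X$ in reverse topological order, replacing each Def test by a Zero test. The result has $x$ free and every other variable zero. Do the same for $\mathcal Y$. The two results are congruent, one coordinate at a time. Split on $\mathrm{Zero}_{x_i}$, change the branch $(x_i,y_i)=(1,0)$ to $(0,1)$ by two exchanges, and undo a split on $\mathrm{Zero}_{y_i}$. So $[\mathcal X]\equiv[\mathcal Y]$, and therefore $[\mathcal Y_0]\equiv0$.

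Finally, $\mathcal Y_0$ has exactly one model, which we can compute. Expand the cells one at a time, following this model. All other branches are infeasible, so $[\mathcal Y_0]\equiv[0]$. ∎

## 3. Three equations

We use two kinds of scalar element. A *ramp* with input $s$ outputs the projection of $s$ onto $[0,1]$. A *relay* with input $s$ may use any allowed branch:

| Branch | Output | Allowed when |
|---|---|---|
| 0 | 0 | $s\ge0$ |
| ∗ | $s$ | $0\le s\le1$ |
| 1 | 1 | $s\le1$ |

**Problem RELAY.** We are given $c_0\in\mathbb Q^3$ and, for each element $j$, a sign $d_j$, a vector $c_j\in\mathbb Q^3$, and a rational affine function $\ell_j(w)=\langle g_j,w\rangle+h_j$. The first coordinates satisfy $c_{j1}g_{j1}=0$. Find $w\in\mathbb R^3$ and $z_j\in[0,1]$ with

$$w+c_0+\sum_jc_jz_j=0,\tag{2}$$

$$z_j>0\Rightarrow d_jz_j\le\ell_j(w),\qquad z_j<1\Rightarrow d_jz_j\ge\ell_j(w).\tag{3}$$

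For $d_j=1$, condition (3) describes a ramp with input $\ell_j$. For $d_j=-1$, it describes a relay with input $-\ell_j$.

**Proposition 4.** RELAY is PPAD-hard.

Eliminating $w$ shows, as a by-product, that affine variational inequalities on a cube are PPAD-hard even when the matrix is diagonal plus rank three.

In the proof, $w=(y,b_1,b_2)$. One equation stores a linear hash of the relay outputs in $y$. A second cuts out curves in the set of relay states, some of which run inside corridors that follow the counting identity. The third can hold only where such a corridor ends.

### 3.1 Detecting segments with ramps

A *ramp sum* is a rational linear combination of ramps with rational affine inputs. The next lemma is an effective form of the classical representation of bump functions as averages of ridge functions; compare [18].

**Lemma 5.** Let $\Gamma\subset\mathbb R^3$ be a finite union of rational segments or points, and let ω > 0 be rational. In polynomial time one can construct a ramp sum $F$ such that

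- $F\ge-0.01$ everywhere;
- $F\ge0.99$ on Γ;
- $F\le0.01$ at distance at least ω from Γ.

*Proof.* Let ψ be the even function that equals 1 on $[0,1]$, equals $-1$ at 2, vanishes on $[4,\infty)$, and is linear in between. It is a ramp sum of total variation 6.

Let $U$ be uniform on the unit sphere. By Archimedes' theorem, $\langle U,w\rangle$ is uniform on $[-|w|,|w|]$. Hence

$$\mathbb E\,\psi(\langle U,w\rangle)=\frac1{|w|}\int_0^{|w|}\psi .$$

This bump is nonnegative, equals 1 for $|w|\le1$, and vanishes for $|w|\ge4$.

Using a uniform grid in height and angle, round $U$ to a rational vector $\tilde U$ with $|U-\tilde U|\le h$. It takes $\mathrm{poly}(1/h)$ values, with rational probabilities. By Archimedes' theorem again, rounding changes the probability of any half-space by at most $h$. So the ramp sum $\mathbb E\,\psi(\langle\tilde U,w\rangle)$ is within $6h$ of the bump on all of $\mathbb R^3$.

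Cover Γ by rational affine images of the unit ball whose concentric fourfold dilates lie within ω of Γ. A polynomial number $K$ of thin ellipsoids suffices, by subdividing each segment geometrically towards its ends. Add the corresponding approximate bumps, with $h=1/(600K)$. ∎

### 3.2 Relays and ports

Fix a BALANCE instance. We may assume $W(0)=0$, since otherwise $z=0$ solves it.

Put $\Delta=1/(16n^2)$ and $\eta=\Delta^2/10$. Number the cells from 1, and the bits within each cell from 0. If $k$ is bit number $i$ of cell number $j$, set

$$a_k=\tfrac14+(3nj+i)\Delta,\qquad s_k(b)=\tfrac12+(1-a_k^2)b_1+2a_kb_2 .$$

Bit $k$ receives a *pair* of relays, with inputs $s_k$ and $s_k+\eta$ and outputs $z_k$ and $z_k'$. Since the inputs differ,

$$z_k=z_k'\quad\Longrightarrow\quad z_k\in\{0,1\}.\tag{4}$$

A *pattern* σ chooses a branch for each of these $2n$ relays. It is allowed on a convex polyhedral set of points $b$. It makes the vector

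$$x=(Az,\ z-z')$$

an affine function of $b$, denoted $x_\sigma$.

For $b=r(1,a)$ we have $s_k=\frac12+ru_k(a)$, where $u_k(a)=1+a^2-(a-a_k)^2$. Let $I_k=[a_k,a_k+\Delta/4]\subset[\frac14,\frac12]$. Define pairwise disjoint sectors, called *ports*, each with a nondegenerate closed interval of slopes $a$:

- Each term $t$ has a *right port* of sign $\epsilon_t$, with $r>0$ and slopes inside $I_k$ for some $k\in J_t$.
- Each pair $(t,k)$ with $k\in J_t$ has a *left port* of sign $-\epsilon_t$, with $r<0$ and slopes inside $I_k$.
- The *source port* has sign $+1$, with $r>0$ and $|a|\le1/8$. On it every $u_k\ge5/8$.

On right and left ports, every $u_j$ lies in $[1,\frac54]$. We have $u_k-u_j\ge\Delta^2/2$, and hence $u_j\le(1-4\eta)u_k$, in two cases: on the right port of $t$ when $k\in J_t$ and $j\notin J_t$, and on the left port $(t,k)$ when $j\ne k$. This gives:

**(G1)** On the right port of $t$, all relay inputs are positive. If $s_k\le1$ for some $k\in J_t$, then $|b_1|\le1$ and the inputs of all pairs outside $J_t$ lie in $(0,1)$.

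**(G2)** On the left port $(t,k)$, all relay inputs are below 1. If $s_k+\eta\ge0$, then $|b_1|\le1$ and the inputs of all other pairs lie in $(0,1)$.

Let $D=\{b:\|b\|_\infty\le\eta/10\}$. On $D$ we have $|s_k-\frac12|\le\eta/5$, so every pattern is allowed there.

### 3.3 Labels

A pair can pass continuously from $(1,1)$ to $(0,0)$ through five *stages*, numbered 0 to 4:

$$(1,1),\quad(1,*),\quad(1,0),\quad(*,0),\quad(0,0).$$

A *type* is a triple $(t,k,i)$, where $k\in J_t$ and $i$ is a stage. Let $(\zeta,\zeta')$ be the outputs of pair $k$ in stage $i$, as affine functions of $b$. The *label* of the type is the affine map

$$\xi(b)=\bigl(v_t-(1-\zeta)A_k,\ (\zeta-\zeta')e_k\bigr).$$

The type is *allowed* at $b$ if pair $k$ may be in stage $i$ there. A pattern σ *has* this type if pair $k$ is in stage $i$, all other pairs are in stage 0 or 4, and $x_\sigma=\xi$. There is also a *zero type*. It has label 0, is allowed throughout the source port, and is had only by the all-zero pattern.

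Each port *lists* some types, together with their labels:

- The right port of $t$ lists $(t,k,i)$ for $k\in J_t$ and $i\le3$.
- The left port $(t,k)$ lists $(t,k,i)$ for $i\ge1$.
- The source port lists the zero type.

There are exponentially many patterns but only polynomially many labels. The next lemma shows that a label cannot be matched by accident.

**Lemma 6.**

(a) If two maps, each a label or some $x_\sigma$, agree at a point of $D$, then they are equal.

(b) Suppose a port Π lists a type with label ξ, allowed at $b\in\Pi$. If σ is allowed at $b$ and $x_\sigma(b)=\xi(b)$, then σ has a type listed by Π.

*Proof.* (a) Consider the seven branch choices for a pair other than $(0,0)$ and $(1,1)$. On $D$, their values of $z_k-z_k'$ lie within $\eta/5$ of the seven numbers

$$1,\quad-1,\quad\tfrac12,\quad\tfrac12-\eta,\quad-\tfrac12,\quad-\tfrac12-\eta,\quad-\eta .$$

These ranges are disjoint and exclude 0. So the value of the map at one point of $D$ determines which relays are on branch ∗. This determines its linear part.

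(b) On the source port, (4) and $Az=0$ give $z=z'=0$. All inputs are positive, so σ is the zero pattern.

Otherwise let the type be $(t,k,i)$, and evaluate everything at $b$. Note that $\zeta=1$ or $\zeta'=0$. By (4), every pair other than $k$ has equal Boolean outputs. Also

$$\sum_{j\in J_t}z_j=\zeta,\qquad z_k-z_k'=\zeta-\zeta'\ge0 .$$

If $\zeta>\zeta'$, then $z_k>0$. So the other bits of $J_t$ vanish and $(z_k,z_k')=(\zeta,\zeta')$. The same holds if $\zeta=\zeta'=0$. The case $\zeta=\zeta'=1$ arises only on a right port, and the same conclusion holds after replacing $k$ by the unique bit of $J_t$ equal to 1. It remains to identify the branches.

*Right port.* Here $z_k>0$, so $s_k\le1$. By (G1), every other pair is in stage 0 or 4. If $z_k$ is on branch 1, pair $k$ is in stage 0, 1 or 2. If it is on branch ∗, then $z_k'=0$, because either $\zeta<1$ or $s_k+\eta>1$. Since $s_k+\eta>0$, this is stage 3.

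*Left port.* Here $z_k'<1$, so $s_k+\eta\ge0$. By (G2), every other pair is in stage 0 or 4. If $z_k'$ is on branch 0, pair $k$ is in stage 2, 3 or 4. If it is on branch ∗, then $z_k=1$, because either $\zeta'>0$ or $s_k<0$. Since $s_k<1$, this is stage 1.

In both cases $\sum_{j\ne k}A_jz_j=v_t-A_k$, so $x_\sigma$ is the label of the stage found. ∎

The *winding* of a label is the sum of the signs of the ports that list it. Labels that are equal as maps are identified.

A label of stage 1, 2 or 3 determines $k$. It is listed by the right port of $t$ exactly when it is listed by the left port $(t,k)$, so its winding is 0. Every other label is a constant $(v,0)$, and its winding is $W(v)$.

Call σ *winning* if $x_\sigma$ is a label of nonzero winding. By (4), the outputs $z$ of a winning pattern solve BALANCE.

### 3.4 Corridors

On a port Π, let $\mathrm{pos}_\Pi(b)$ be the increasing affine function of the slope $b_2/b_1$ that maps the port's interval onto $[0,1]$.

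For each label ξ of winding 0, define a continuous *phase* $\phi_\xi:\mathbb R^2\to\mathbb R/\mathbb Z$ as follows. Outside the interior of $D$, it equals $\mathrm{sign}(\Pi)\,\mathrm{pos}_\Pi$ on each port Π that lists ξ, and 0 elsewhere. Slope increases counterclockwise on every port, and the winding is 0. So on $\partial D$ the phase lifts to a real piecewise linear function, bounded by the number of ports. Extend this lift to $D$ by positive homogeneity.

Let $\Omega_\xi$ consist of $D$ and the points $b$ whose port lists a type with label ξ that is allowed at $b$. For a rational $\beta\in[\frac23,\frac34]$ to be chosen below, define the set of corridors

$$K=\{(b,\xi(b)):\ \xi\text{ has winding }0,\ b\in\Omega_\xi,\ \phi_\xi(b)\in[\tfrac13,\beta]\}.$$

Define its sides $K_-$ and $K_+$ in the same way, with phase equal to $\frac13$ and β respectively.

The set $K$ is an explicit union of polynomially many convex polyhedra of dimension at most two. Each side consists of polynomially many segments and one ray over the source port. Away from the source port, $K$ lies over $|b_1|\le1$, $|b_2|\le\frac12$, by (G1) and (G2).

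For a nonwinning σ, put $\phi_\sigma=\phi_{x_\sigma}$ if $x_\sigma$ is a label, and $\phi_\sigma=0$ otherwise.

**Lemma 7.** Let σ be nonwinning and allowed at $b$. Then $(b,x_\sigma(b))\in K$ if and only if $\phi_\sigma(b)\in[\frac13,\beta]$. If the phase is $\frac13$ or β, the point lies in $K_-$ or $K_+$ respectively.

*Proof.* Suppose $x_\sigma(b)=\xi(b)$, where ξ has winding 0 and $b\in\Omega_\xi$. If $b\in D$, then $x_\sigma=\xi$ by Lemma 6(a). Otherwise the port containing $b$ lists both maps, by Lemma 6(b). Either way $\phi_\sigma(b)=\phi_\xi(b)$.

Conversely, suppose $\phi_\sigma(b)\ne0$. We must show $b\in\Omega_{x_\sigma}$. This is clear if $b\in D$. Otherwise $b$ lies in a port Π that lists $x_\sigma$. Lemma 6(b), applied at a point of $\Pi\cap D$, shows that σ has a type listed by Π. That type is allowed at $b$ because σ is. ∎

### 3.5 Hashing

We now replace the long vector $x$ by two numbers, using a general position argument.

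**Choice of β.** Outside $D$, the projections of $K_-$ and $K_+$ to the $b$-plane are disjoint. Inside $D$ they lie on lines $f=i+\frac13$ and $f'=i'+\beta$. Here $f,f'$ come from a polynomial list of linear forms, and $i,i'$ are polynomially bounded integers. Two such lines coincide for at most one β. Choose β to avoid these polynomially many values.

The two projections now meet in only polynomially many points. At each of them the phases differ, so the two vectors $x$ differ by Lemma 6(a).

**The hash.** Let $m$ be the dimension of $x$, and let $1/T$ be tiny. Put

$$Y(x)=\sum_{i=1}^mT^ix_i,\qquad Z(x)=\gamma\sum_{i=1}^mT^{mi}x_i .$$

Choose γ > 0 so that $|Z|\le0.01$ on $K$ and on all relay outputs. The *image* of $(b,x)$ is the point $(Y(x),b)\in\mathbb R^3$.

Because $T$ is large, $Y$ is nonzero on every nonzero vector of the encoding lengths met so far. In particular, the images of $K_-$ and $K_+$ are disjoint. For linearly independent vectors $p,q$ of those lengths, we also have

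$$Y(p)Z(q)-Y(q)Z(p)=\gamma\sum_{i,j}T^{i+mj}(p_iq_j-q_ip_j)\ne0,$$

since the exponents are distinct.

Call $(b,\xi(b))$ a *collision* if, for some σ, the vector $x_\sigma(b)$ differs from $\xi(b)$ but has the same values of $Y$ and $Z$. Write $x_\sigma-\xi$ as a matrix $G$ acting on $(1,b_1,b_2)$. By the previous paragraph, $(Y,Z)\circ G$ has rank $\min(2,\operatorname{rank}G)$.

If $\operatorname{rank}G\le2$, the two kernels agree and there is no collision. Otherwise at most one $b$ gives a collision, and it solves a rational linear system. So every collision has polynomial encoding length.

### 3.6 Proof of Proposition 4

Apply Lemma 5 to the images of $K_\pm\cap\{b_1\le2\}$, obtaining ramp sums $F_\pm$. Use a tiny radius, smaller than the distance between the full images of $K_+$ and $K_-$. For a tiny τ > 0, put

$$E(b,x)=b_2+F_+(Y(x),b)-F_-(Y(x),b)-Z(x)-\tau .$$

Then

$$E>0\text{ on }K_+,\qquad E<0\text{ on }K_-.\tag{5}$$

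For $b_1\le2$ this follows from $|b_2|\le\frac12$. On the remaining rays it follows from $\pm b_2\ge b_1/24\ge1/12$.

Cut $K$ along the break lines of the ramps into polynomially many pieces on which $E$ is affine. The values of $E+\tau$ at collisions, and on pieces where it is constant, have polynomial encoding length independent of τ. None of them equals the tiny number τ. Hence

$$C=\{(b,x)\in K:E(b,x)=0\}$$

contains no collision. Moreover, the image Γ of $C\cap\{b_1\le4\}$ is a computable union of polynomially many segments and points.

Fix a pattern σ and a linear piece of each ramp in $F_\pm$. Their *strand* is the set of points $(b,x_\sigma(b))$ at which σ is allowed, the ramps are on the chosen pieces, and $E=0$. Every strand is a convex polyhedron of polynomial encoding length. By the rounding fact, there is a tiny ω such that any strand whose image comes within ω of Γ has an image that meets Γ.

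Let $F$ be given by Lemma 5 for Γ and ω. The RELAY instance is

$$y=Y(x),\qquad b_1-\mathrm{clip}_{[-3,3]}(b_1)+F(w)=\tfrac12,\qquad b_2+F_+(w)-F_-(w)-Z(x)=\tau,$$

where $w=(y,b_1,b_2)$, $x=(Az,z-z')$, and clip denotes projection onto the interval. This has the form (2). No relay reads $y$ and no ramp occurs in the first equation, so $c_{j1}g_{j1}=0$ for every element.

Take any solution, with pattern σ. It satisfies $E(b,x)=0$.

*First, $|b_1|<3$.* If $b_1\le-3$, the left side of the second equation is at most 0.01. If $b_1\ge3$, the third equation gives $|b_2|\le0.04$. Then $b$ lies in the middle third of the source port and all $s_k>1$. So $x=0$ and $(b,x)\in C$. The left side of the second equation is now at least 0.99: because $w\in\Gamma$ if $b_1\le4$, and because $b_1-3\ge1$ otherwise. Both cases are impossible.

Therefore $F(w)=\frac12$. So $w$ is within ω of Γ, but $w\notin\Gamma$.

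*Second, σ is winning.* A strand through our solution contains a point $(b',x_\sigma(b'))$ with the same image as some $(b',x')\in C$. Both points satisfy $E=0$, so their $Z$ values agree as well. Since $C$ contains no collision, $x'=x_\sigma(b')$.

Suppose σ is nonwinning. By Lemma 7, $\phi_\sigma(b')\in[\frac13,\beta]$. Along the segment of the strand from $b'$ to $b$ we have $E=0$. By (5) and Lemma 7, the continuous phase never equals $\frac13$ or β on that segment. So $\phi_\sigma(b)\in[\frac13,\beta]$. This gives $(b,x)\in C$ and $w\in\Gamma$, a contradiction.

Thus every solution of the RELAY instance solves BALANCE. ∎

## 4. Three users: hardness in Theorem 1(a)

### 4.1 Preparing the instance

Take a RELAY instance and put $R=100(1+\sum_{j\ge0}\|c_j\|_\infty)$. Modify it in three steps.

1. Replace $w$ in (2) by its coordinatewise projection onto $[-R,R]$. This adds three ramps, with $\ell=\frac12+w_i/(2R)$ and $c=2Re_i$, and subtracts $R(1,1,1)$ from $c_0$. The solutions are unchanged.
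2. Where necessary, substitute $z_j\mapsto1-z_j$. This replaces $(c_j,\ell_j)$ by $(-c_j,d_j-\ell_j)$ and shifts $c_0$. Since $c_{j1}g_{j1}\ge0$, we can arrange $c_{j1},g_{j1}\ge0$ for every element.
3. Add a tiny χ > 0 to $c_{j1}$ and $g_{j1}$ for every element.

The equation is now $\Phi(z):=c_0+\sum_jc_jz_j=0$. The modified instance has three properties.

**(P1)** Some $\bar z\in[0,1]^N$ has $\Phi(\bar z)=0$. Set the old outputs to 0 and solve for the three new ones. They lie in $[0.4,0.6]$.

**(P2)** Suppose $\|w\|_\infty\ge2R$, $z\in[0,2]^N$, and the three new outputs are within 0.01 of their ramp values. Then $\langle w,\Phi(z)\rangle\ge1$.

Indeed, $\Phi(z)_i$ is within $0.05R$ of $\mathrm{clip}_{[-R,R]}(w_i+2R\chi w_1)$. So the inner product is at least $R\|w\|_\infty(1-4R\chi-0.15)$.

**(P3)** Suppose $\|w\|_\infty\le2R$, and for a known choice of branches (linear pieces, for ramps), $(w,z)$ satisfies the modified instance up to a tiny error. Then we can solve the original instance in polynomial time. Undoing step 3 adds only a tiny error, so the rounding fact applies.

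### 4.2 The channel

Fix a rational $\alpha\in[\frac23,\frac1{\sqrt2})$ with $\kappa:=\frac1{2\alpha^2}-1<\varepsilon$. Let

$$M^\circ=\begin{pmatrix}1&\frac1{2\alpha}&\frac1{2\alpha}\\ \frac1{2\alpha}&1&\kappa\\ \frac1{2\alpha}&\kappa&1\end{pmatrix}.$$

Its off-diagonal entries lie in $(0,\frac34]$. Its eigenvalues are $0$, $1-\kappa$ and $2+\kappa$, and its kernel is spanned by $(1,-\alpha,-\alpha)$. The spectral radius of $M^\circ-I$ is $1+\kappa$.

Let θ be tiny. Below, the constants in $O(\cdot)$ are independent of θ and at most exponential in a polynomial of the length of the modified instance. Let Θ be the matrix with columns $(1,-\alpha,-\alpha)$, $\theta e_2$ and $\theta e_3$.

Create one tone for each element. We drop the index $j$ when discussing a single tone, so numerical subscripts denote coordinates. Define $a=(a_2,a_3)$, $l=(l_2,l_3)$ and δ by

$$\Theta c=c_1(1,-a),\qquad\Theta g=g_1(1,-l),\qquad\delta=\frac{\theta^3d}{c_1g_1}.$$

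Both $a$ and $l$ equal $(\alpha,\alpha)+O(\theta)$. Set

$$B=\begin{pmatrix}1&\kappa'\\ \kappa'&1\end{pmatrix},\qquad M=\begin{pmatrix}1&l^{\mathsf T}B\\ Ba&B\end{pmatrix},$$

where $\kappa'=\kappa+O(\theta)$ solves the linear equation $l^{\mathsf T}Ba=1-\delta$. Then $M=M^\circ+O(\theta)$, so all the restrictions in Theorem 1(a) hold. Moreover,

$$M\binom{1}{-a}=\delta e_1,\qquad M^{\mathsf T}\binom{1}{-l}=\delta e_1.\tag{6}$$

Define the noise and the budgets by

$$p^\circ=c_1(0,a_2,1),\qquad\nu=\mu^\circ-Mp^\circ-\frac{\theta^3h}{g_1}e_1,\qquad P=\sum_jp_j^\circ-\Theta c_0 .$$

Here $\mu^\circ$ is a vector common to all tones, large enough to make every noise positive. By (P1), the vectors $\bar p_j=p_j^\circ+\bar z_j\Theta c_j$ are nonnegative and sum to $P$. They are positive on the three new tones, so $P>0$.

### 4.3 Decoding an equilibrium

Let $(p,\mu)$ solve (1). Put $u=\mu-\mu^\circ$ and $w=\theta^{-3}\Theta^{\mathsf T}u$. On each tone,

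$$\lambda=M(p-p^\circ)-u-\frac{\theta^3h}{g_1}e_1.\tag{7}$$

Taking the inner product with $(1,-l)$ and using (6) gives the exact identity

$$\lambda_1-l_2\lambda_2-l_3\lambda_3=\frac{\theta^3}{g_1}\Bigl(d\,\frac{p_1}{c_1}-\ell(w)\Bigr).\tag{8}$$

**Step 1: each tone's power vector lies near a segment.** Let $x_j=p_j-\bar p_j$. Then $x_j=O(1)$ and $\sum_jx_j=0$. By (6) and (7), $\lambda_j=M_jx_j-u+O(\theta^3)$. By (1), $\sum_j\langle x_j,\lambda_j\rangle\le0$. Hence

$$\sum_jx_j^{\mathsf T}M^\circ x_j\le O(\theta).$$

Since $M^\circ$ is positive semidefinite, each $x_j$ is within $O(\sqrt\theta)$ of its kernel. So on each tone

$$p_2=\alpha(c_1-p_1)+O(\sqrt\theta),\qquad p_3=c_1-\alpha p_1+O(\sqrt\theta).$$

It follows that $p_1/c_1\le1+O(\sqrt\theta)$ and $p_3>0$. If $p_2=0$, then $p_1/c_1=1+O(\sqrt\theta)$.

**Step 2: each tone acts as its element.** Put $z=p_1/c_1$ if $p_2>0$, and $z=1$ if $p_2=0$.

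If $p_2>0$, then $\lambda_2=\lambda_3=0$. So (8) gives $dz\ge\ell(w)$, with equality if $z>0$. If $p_2=0$, then $\lambda_1=\lambda_3=0$. So (8) gives $\ell(w)\ge d-O(\sqrt\theta)$. In both cases a known branch of (3) holds up to $O(\sqrt\theta)$.

**Step 3: the budgets enforce Φ ≈ 0.** On each tone put $r=p-p^\circ-z\Theta c$. The budget equations say

$$\Theta\,\Phi(z)=-\sum_jr_j.\tag{9}$$

Let $S=\{2,3\}$ if $p_2>0$, and $S=\{1,3\}$ otherwise. Then $r$ is supported on $S$, and $\lambda_S=0$. By (6) and (7),

$$u_S=M_{SS}\,r_S+O(\theta^3).\tag{10}$$

The symmetric part of $M_{SS}$ has eigenvalues at least $\frac15$. Hence

$$\langle u,r\rangle\ge\tfrac15|r|^2-O(\theta^3)|r|\ge-O(\theta^6).$$

Taking the inner product of (9) with $u$ gives $\langle w,\Phi(z)\rangle\le O(\theta^3)$. By Step 2 and (P2), $\|w\|_\infty<2R$.

Since $\Theta^{-1}=O(1/\theta)$, we get $u=O(\theta^2)$. Then (10) gives $r_j=O(\theta^2)$, and (9) gives $\Phi(z)=O(\theta)$.

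By (P3), every equilibrium yields a solution of the RELAY instance in polynomial time. With Proposition 4, this proves hardness in Theorem 1(a). ∎

## 5. The remaining statements

### 5.1 Membership in PPAD

The water level is $\mu_q=\min_i(P_q+S_i)/i$, where $S_i$ is the sum of the $i$ smallest numbers $f_{kq}$. Using a sorting network, WF is therefore computed by a polynomial-size circuit of additions, maxima, minima and multiplications by rational constants. It maps the feasible polytope to itself. Finding an exact fixed point of such a circuit is in PPAD [15]. ∎

### 5.2 Proof of Theorem 1(b)

First suppose $H=H^{\max}$ is irreducible. By Perron–Frobenius, there are positive vectors $u,v$ with $Hu\le u$ and $H^{\mathsf T}v\le v$. Linear programming finds rational ones. Put $\Lambda=\mathrm{diag}(v_q/u_q)$.

The symmetric matrix $G=\Lambda(I-H)+(I-H)^{\mathsf T}\Lambda$ has nonpositive off-diagonal entries and satisfies $Gu\ge0$. So $\mathrm{diag}(u)\,G\,\mathrm{diag}(u)$ is diagonally dominant, and $G$ is positive semidefinite. Writing $|x|$ for the entrywise absolute value, we get for every tone

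$$x^{\mathsf T}\Lambda M_kx\ge|x|^{\mathsf T}\Lambda(I-H)|x|\ge0 .$$

Minimize the convex quadratic

$$\sum_kp_k^{\mathsf T}\Lambda(\nu_k+M_kp_k)-P^{\mathsf T}\Lambda\mu$$

subject to the linear constraints in (1). On that set it equals $\sum_k\langle\Lambda p_k,\lambda_k\rangle$. Since an equilibrium exists, the minimizers are exactly the equilibria. Convex quadratic programs can be solved exactly in polynomial time [17].

For reducible $H$, solve the strongly connected components in topological order, adding interference from earlier components to the noise. At each stage, replace the solution by a vertex solution of (1) with the same complementary pattern. The coefficient matrix of that linear system contains only input data. So each stage adds only polynomially many bits to the common denominator. ∎

### 5.3 Proof of Theorem 2(a)

We reduce from Pure-Circuit, which is PPAD-complete [14]. Its nodes take values in $\{0,1,\bot\}$, and each node is the output of exactly one gate. There are two kinds of gate.

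- NOR must output 1 if both inputs are 0, and 0 if either input is 1.
- PURIFY has one input and two outputs. At least one output must be Boolean, and both must copy a Boolean input.

Give each user budget 2 and write its powers as $(1+x_q,1-x_q)$. When $M_1=M_2=M$, its best response is

$$\mathrm{clip}_{[-1,1]}\Bigl(o_q-\sum_{r\ne q}M_{qr}x_r\Bigr),\qquad o_q=\frac{\nu_{2q}-\nu_{1q}}2 .$$

The offsets $o_q$ can be chosen freely. Let δ = ε/20. Decode $x\ge1-\delta$ as 1, $x\le-1+\delta$ as 0, and anything else as ⊥.

An *inverter* is a user that responds to $x$ with $\mathrm{clip}_{[-1,1]}(-(1+\varepsilon)x)$. In a δ-equilibrium, if $|x|\ge\frac14$, the inverter has the opposite sign and magnitude at least $\min(1-\delta,|x|+\varepsilon/5)$. So a chain of at least $4/\varepsilon$ inverters turns such an input into a Boolean value.

For NOR, use a user responding with $-\frac12(x+x')-\frac12$, followed by a chain of even length. That user's value is at least $\frac14$ if both inputs are 0, and at most $-\frac14$ if either is 1.

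For PURIFY, use two users responding with $-x+\frac12$ and $-x-\frac12$, each followed by a chain of odd length. At least one of the two always has magnitude at least $\frac14$. If the input is Boolean, both do, with sign opposite to $x$.

So every δ-equilibrium solves the circuit. Every row of $H^{\max}$ sums to at most $1+\varepsilon$, so $\rho\le1+\varepsilon$. ∎

### 5.4 Proof of Theorem 2(b)

Let $B\ge1$ bound all budgets and gains. At an equilibrium, $\mu_q-\min_k\nu_{kq}\in[0,QB^2]$. Enumerate μ on a grid of step $h$ in this box.

Call $p_k\in(h\mathbb Z\cap[0,B])^Q$ *admissible* if each $p_{kq}$ is within $2QBh$ of $\max(0,\mu_q-f_{kq})$. Use dynamic programming over partial sums to look for admissible vectors, one per tone, whose total lies in $\prod_q[P_q-Nh,P_q]$. Rounding an exact equilibrium down shows that the search succeeds for some μ.

Put the missing power on tone 1. Each $p_{kq}$ is then within $O(NQBh)$ of $\max(0,\mu_q-f_{kq})$. The latter numbers sum over $k$ to $P_q+O(N^2QBh)$, and they all move in the same direction when $\mu_q$ is corrected. Hence $\|p-\mathrm{WF}(p)\|_\infty=O(N^2QBh)$.

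Take $h$ to be a small constant multiple of $\delta/(N^2QB)$. For fixed $Q$, the grids and the dynamic program have polynomial size. ∎

## References

1. W. Yu, G. Ginis, J. M. Cioffi. Distributed multiuser power control for digital subscriber lines. *IEEE J. Sel. Areas Commun.* 20, 2002.
2. G. Scutari, D. P. Palomar, S. Barbarossa. Optimal linear precoding strategies for wideband non-cooperative systems based on game theory, Part II: Algorithms. arXiv:0707.0871.
3. G. Scutari, D. P. Palomar, S. Barbarossa. Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels. arXiv:0801.2480.
4. Z.-Q. Luo, J.-S. Pang. Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines. *EURASIP J. Adv. Signal Process.*, 2006, article 024012.
5. G. Scutari, F. Facchinei, J.-S. Pang, D. P. Palomar. Real and complex monotone communication games. arXiv:1212.6235.
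6. Z.-Q. Luo, S. Zhang. Dynamic spectrum management: complexity and duality. *IEEE J. Sel. Topics Signal Process.* 2, 2008.
7. F. Meunier, T. Pradeau. Computing solutions of the multiclass network equilibrium problem with affine cost functions. arXiv:1412.6496.
8. V. Tan-Timmermans, T. Harks. Equilibrium computation in resource allocation games. arXiv:1612.00190.
9. M. Klimm, P. Warode. Complexity and parametric computation of equilibria in atomic splittable congestion games via weighted block Laplacians. arXiv:1811.08354.
10. C. Papadimitriou, B. Peng. Public goods games in directed networks. arXiv:2106.00718.
11. V. Pollatos, A. Kontogiannis. The complexity of computing Nash equilibria in Colonel Blotto games. arXiv:2610.05956.
12. C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. Syst. Sci.* 48, 1994.
13. X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56, 2009.
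14. A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. arXiv:2209.15149.
15. K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39, 2010.
16. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
17. M. K. Kozlov, S. P. Tarasov, L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Comput. Math. Math. Phys.* 20, 1980.
18. T. D. H. van Nuland. Noncompact uniform universal approximation. arXiv:2308.03812.
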